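\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cliff}{Cliff}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\title[Koszul Brill--Noether curves]{Koszul coordinate rings of Brill--Noether curves}
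\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 14H51, 16S37}
\keywords{Koszul algebras, Brill--Noether curves, rational normal curves, linear sections.}

\begin{document}

\begin{abstract}
Let $C$ be a very general complex curve of genus $g$, embedded in $\Pbb^r$ by a very general complete linear series of any degree allowed by Brill--Noether theory. We prove that the homogeneous coordinate ring of $C$ is Koszul if $r\ge 2\sqrt g+10$, and is not Koszul if $r<2\sqrt g-1$. For nonspecial series the exact condition is $r\ge 2\sqrt g+1$. As an application, the ideal of a general Brill--Noether curve is generated by quadrics whenever $r\ge 2\sqrt g+10$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A standard graded algebra $R$ is \emph{Koszul} when the minimal free resolution of $\C$ over $R$ is linear. Such an algebra is defined by quadrics. The basic examples are the algebras defined by quadratic monomials \cite{Fr}, and all their quotients by variables have linear resolutions as well \cite{HHR}. Nguyen, Thieu and Vu \cite{NTV} determined how much of this behaviour is shared by rational normal scrolls. In particular, they found exactly which linear sections of scrolls are Koszul.

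The subject of this paper is the Koszul property of general projective curves. Fix integers $r\ge3$, $g\ge0$ and $d$, and put
\[
s=g-d+r,\qquad \rho=g-(r+1)s .
\]
We assume throughout that $s\ge0$ and $\rho\ge0$. These inequalities say that a general curve of genus $g$ carries a line bundle $L$ of degree $d$ with $h^0(L)=r+1$; then $h^1(L)=s$. The resulting curves in $\Pbb^r$ form one irreducible family, and its members are called \emph{Brill--Noether curves}. Their Hilbert function is given by Larson's maximal rank theorem \cite{La}. We ask when their coordinate rings are Koszul.

The known sufficient conditions apply to canonical curves \cite{FV,PP1,Po}, to line bundles of degree at least $2g+2$ \cite{Bu}, and to embeddings without trisecant lines of degree at least $2g+2-2h^1(L)-\Cliff(C)$ \cite{PP1}. On a general curve they require $s\le1$, and $r$ must be at least about $g/2$. In lower dimension the exact answer is known. Conca, Trung and Valla \cite{CTV} showed that a generic set of points in $\Pbb^n$ is Koszul if and only if it has at most $1+n+n^2/4$ elements, and Fr\"oberg and L\"ofwall \cite{FL} treated generic quadratic algebras.

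Our main result locates the threshold for curves up to an additive constant, uniformly in the degree. As usual, \emph{very general} means outside a countable union of proper closed subsets.

\begin{thm}\label{main}
Let $R$ be the homogeneous coordinate ring of a very general Brill--Noether curve of genus $g$ and degree $d$ in $\Pbb^r$, where $s\ge 0$ and $\rho\ge0$.
\begin{enumerate}
\item If $s=0$, then $R$ is Koszul if and only if $r\ge 2\sqrt g+1$.
\item If $s\ge1$, then $R$ is Koszul when $r\ge 2\sqrt g+10$, and $R$ is not Koszul when $r<2\sqrt g-1$.
\end{enumerate}
\end{thm}

For each genus, at most eleven values of $r$ remain undecided. For example, when $g=10000$ the theorem gives the Koszul property for all $r\ge210$ and all admissible $s$, while the earlier results need $r$ to be at least about $5000$. The case $\rho=0$ is included, and $s$ may be as large as about $r/4$. The main application concerns equations.

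\begin{thm}\label{quadrics}
If $r\ge 2\sqrt g+10$, or if $s=0$ and $r\ge2\sqrt g+1$, then the homogeneous ideal of a general Brill--Noether curve in $\Pbb^r$ is generated by quadrics.
\end{thm}

To our knowledge, even this consequence is new for special series in this range.

Part (i) of Theorem \ref{main} follows from a degeneration to a union of coordinate lines indexed by a bipartite graph. This is close in spirit to \cite{CTV,FL}. The real content is the sufficient condition in (ii), where no such degeneration is available, because a union of coordinate lines has $h^1(\Oc(1))=0$. We degenerate instead to coordinate lines together with $s$ canonical curves of genus $8$, each a union of two rational normal curves, and two further rational normal curves (Construction \ref{constr}). As in \cite{NTV}, the argument turns on the homological behaviour of sections by coordinates. The canonical curves have to overlap, as otherwise there would be too few coordinates. We control the overlaps by means of quadratic dual algebras.

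The paper is organized as follows. Section \ref{background} collects facts on linear homomorphisms, quadratic duals and limits of Brill--Noether curves. Section \ref{sections} studies coordinate sections of certain unions of rational normal curves. The sufficient conditions in Theorem \ref{main} are proved in Section \ref{sufficient} and the necessary ones in Section \ref{necessary}. Section \ref{applications} contains the proof of Theorem \ref{quadrics} and another application.

\section{Background}\label{background}

For a closed subset $X\subseteq\Pbb^r$ we write $I(X)$ for its ideal, $R_X$ for its reduced homogeneous coordinate ring, and $\langle X\rangle$ for its linear span. The Hilbert series of a graded algebra $R$ is denoted $\Hilb_R(t)$. We use freely that Koszulness passes in both directions between $R$ and $R/(f)$ when $f$ is a linear nonzerodivisor, and from $R$ to $R/(f)$ when $f$ is a quadratic nonzerodivisor \cite{BF}.

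\subsection{Linear homomorphisms}
For a graded $R$-module $M$, let $t^R_i(M)$ be the largest degree of $\Tor_i^R(M,\C)$. We call a surjection $R\to \bar R$ of standard graded algebras \emph{linear} if $\reg_R\bar R=0$, that is, if $t_i^R(\bar R)\le i$ for all $i$. Its kernel is then generated by linear forms. Thus $R$ is Koszul exactly when $R\to\C$ is linear.

For an $\bar R$-module $M$, the change of rings spectral sequence gives
\begin{equation}\label{change}
t_i^R(M)\le\max_{p+q=i}\bigl(t_p^{\bar R}(M)+t_q^R(\bar R)\bigr).
\end{equation}
Hence a composition of linear surjections is linear. If $R$ is defined by quadratic monomials, then every quotient of $R$ by variables is linear \cite{HHR}.

\begin{lem}\label{glue}
Let $X_1,X_2\subseteq\Pbb^r$ be closed, and let $Z\subseteq X_1\cap X_2$ be a set of coordinate points with $\langle Z\rangle=\langle X_1\rangle\cap\langle X_2\rangle$. Assume that both maps $R_{X_i}\to R_Z$ are linear, and put $X=X_1\cup X_2$. Then both maps $R_X\to R_{X_i}$ are linear, $R_X$ is Koszul, and
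\[
\Hilb_{R_X}=\Hilb_{R_{X_1}}+\Hilb_{R_{X_2}}-\Hilb_{R_Z}.
\]
\end{lem}

\begin{proof}
The ideal $I(X_1)+I(X_2)$ contains every linear form vanishing on $Z$. These forms generate $I(Z)$ modulo $I(X_1)$, so $I(X_1)+I(X_2)=I(Z)$. Therefore $R=R_X$ is the fiber product of $R_1=R_{X_1}$ and $R_2=R_{X_2}$ over $R_Z$. This gives the Hilbert series.

The kernel of $R\to R_1$ is isomorphic to $J_2=\ker(R_2\to R_Z)$, which is an $R_2$-module with $t_p^{R_2}(J_2)\le p+1$. Suppose that $t_q^R(R_1)\le q$ and $t_q^R(R_2)\le q$ for all $q\le i$; this holds for $i=0$. By \eqref{change},
\[
t_{i+1}^R(R_1)\le t_i^R(J_2)\le i+1,
\]
and the same holds for $R_2$ by symmetry. So both maps are linear. Finally, $R\to R_1\to R_Z\to\C$ is a composition of linear surjections.
\end{proof}

\subsection{Quadratic duals}
We refer to \cite{PP2} for the following facts. The dual of a Koszul algebra $R$ is
\[
R^!=\Ext_R(\C,\C)=T(R_1^*)/(R_2^*),\qquad \Hilb_{R^!}(t)=1/\Hilb_R(-t).
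\]
Here $R_2^*$ is the space of symmetric tensors annihilating the quadratic relations of $R$. The algebra $R^!$ is the enveloping algebra of a graded Lie superalgebra $\gfr(R)$ generated by the odd space $R_1^*$. Both constructions are contravariant in $R$.

\begin{lem}\label{levin}
A surjection $R\to\bar R$ of Koszul algebras is linear if and only if $\bar R^!\to R^!$ is injective, equivalently, if and only if $\gfr(\bar R)\to\gfr(R)$ is injective. If the kernel is generated by a regular sequence of linear forms, then $\gfr(\bar R)\to\gfr(R)$ is injective, and bijective in degrees at least $2$.
\end{lem}

\begin{proof}
By Levin's theorem \cite[Theorem 1.1]{Le}, the map $\Tor^R(\C,\C)\to\Tor^{\bar R}(\C,\C)$ is surjective if and only if $\Tor^R(\bar R,\C)\to\Tor^R(\C,\C)$ is injective. Injectivity of the second map implies linearity, because $R$ is Koszul. The converse holds because $\Tor_i^R(\bar R_+,\C)$ vanishes in degree $i$.

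The statement on Lie algebras follows from the Poincar\'e--Birkhoff--Witt theorem. So does the last assertion: for a regular sequence of length $n$, the map is linear and $\Hilb_{R^!}=(1+t)^n\Hilb_{\bar R^!}$.
\end{proof}

\subsection{Limits of Brill--Noether curves}
We recall the classical results that we need; see \cite{ACGH,EH1,EH2,FuL,Gi}. The space of nondegenerate maps of degree $d$ from smooth curves of genus $g$ to $\Pbb^r$ has a unique component dominating the moduli space of curves. Its general member is an embedding by a complete linear series $|L|$, and satisfies $H^1(L^m)=0$ for $m\ge2$. The last fact is a consequence of the Gieseker--Petri theorem.

Put
\[
h(0)=1,\qquad h(1)=r+1,\qquad h(m)=md+1-g\quad(m\ge2).
\]
Let $\Uc$ be an irreducible open family of general Brill--Noether curves on which the Hilbert function is constant, say equal to $h_0$. Then $h_0\le h$. Homogeneous ideals with Hilbert function $h_0$ are parametrized by a projective scheme \cite{HS}. Let $\Bc$ be the closure of the image of $\Uc$ in this scheme.

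\begin{defn}
A closed set $X\subseteq\Pbb^r$ is \emph{approximable} if $J\subseteq I(X)$ for some ideal $J\in\Bc$.
\end{defn}

\begin{lem}\label{limits}
\begin{enumerate}
\item Let $X_1,X_2,\ldots$ be approximable, and let $X$ be closed. If every point of a Zariski dense subset of $X$ is the limit of a sequence of points $x_n\in X_n$, then $X$ is approximable.
\item Let $f\colon C\to\Pbb^r$ be a nondegenerate map of degree $d$ from a connected nodal curve of arithmetic genus $g$. Suppose that the components of $C$ are smooth and rational. Suppose also that they can be ordered so that each is of one of the following kinds, where $\delta$ is the number of points in which it meets the earlier ones:
\begin{itemize}
\item it is contracted, and $\delta\le1$;
\item it maps isomorphically to a line, and $\delta\le2$;
\item it maps isomorphically to a rational normal curve of degree $r$, and $\delta\le r+2$.
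\end{itemize}
Then $f(C)$ is approximable.
\item Suppose that $X$ is approximable, and that $R_X$ is Koszul with Hilbert function $h$. Then a very general Brill--Noether curve has a Koszul coordinate ring.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $J_n\in\Bc$ with $J_n\subseteq I(X_n)$. By compactness we may assume that $J_n$ converges to some $J\in\Bc$. Each form in $J$ is a limit of forms in the $J_n$, and so vanishes on $X$.

(ii) On the three kinds of components, $f^*T_{\Pbb^r}$ restricts to $\Oc^r$, to $\Oc(2)\oplus\Oc(1)^{r-1}$ and to $\Oc(r+1)^r$. After twisting by $\Oc(-\delta)$, none of these has first cohomology. Adding the components one at a time gives $H^1(f^*T_{\Pbb^r})=0$. Hence the deformation space of $f$ is smooth over that of $C$. Its general member is a nondegenerate map from a general smooth curve, so its image belongs to $\Uc$. Now apply (i).

(iii) If $J\in\Bc$ lies in $I(X)$, then $h_0\ge h$. So $h_0=h$ and $I(X)=J\in\Bc$. In each internal degree, the bar complexes of the algebras parametrized by $\Bc$ form a complex of vector bundles. Thus the vanishing of $\Tor_i(\C,\C)_j$ is an open condition on $\Bc$. For $i\ne j$ it holds at $J$, and $\Bc$ is irreducible.
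\end{proof}

Building Brill--Noether curves by attaching secant lines and $(r+2)$-secant rational normal curves, as in (ii), is a classical method; see \cite{Se}.

\section{Coordinate sections of certain unions of rational normal curves}\label{sections}

In this section $H$ and $A$ denote disjoint sets of four coordinate points.

\begin{defn}
A curve $Y$ with $H\cup A\subseteq Y\subseteq\langle H\cup A\rangle$ is \emph{admissible for $(H,A)$} if $R_Y$ is Koszul and the linear map
\[
\gfr(R_H)\oplus\gfr(R_A)\longrightarrow\gfr(R_Y)
\]
is injective.
\end{defn}

Admissibility is unaffected by rescaling the coordinates. By Lemma \ref{levin}, it implies that $R_Y\to R_H$ and $R_Y\to R_A$ are linear.

We shall test it on an Artinian reduction. Assume that $R_Y$ is Koszul. Let $l,l'$ be a regular sequence of linear forms on $R_Y$, such that $l$ vanishes on $H$ and at no point of $A$, while $l'$ vanishes on $A$ and at no point of $H$. Put
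\[
B=R_Y/(l,l'),\qquad B_H=R_H/(l'),\qquad B_A=R_A/(l).
\]
The last two algebras have Hilbert series $1+3t$. Their duals are therefore free algebras, on spaces $\bar H$ and $\bar A$ of dimension $3$, and $B_1^*=\bar H\oplus\bar A$. The map in the definition is bijective in degree $1$. So by Lemma \ref{levin}, $Y$ is admissible provided that
\begin{equation}\label{test}
\gfr(B_H)\oplus\gfr(B_A)\longrightarrow\gfr(B)\quad\text{is injective.}
\end{equation}

\begin{prop}\label{model}
There are rational normal curves $D,D'$ of degree $7$ in $\Pbb^7=\langle H\cup A\rangle$, both passing through $H\cup A$ and the point $(1:\cdots:1)$, with the following properties.
\begin{enumerate}
\item The curves $D$, $D'$ and $D\cup D'$ are admissible for $(H,A)$.
\item $\dim (R_{D\cup D'})_m=14m-7$ for $m\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
A single rational normal curve through $H\cup A$ is admissible. Indeed, general $l,l'$ are as above, and $B_2=0$. So $B^!$ is free on $\bar H\oplus\bar A$, and \eqref{test} holds.

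\textbf{Step 1: the curves.} Let $D\subseteq\Pbb^7$ be a rational normal curve, and let $n_1,n_2$ be vectors representing two distinct points of $D$. Choose a linear form $\xi$ that vanishes at seven distinct points of $D$ and satisfies $\xi(n_1)=-\xi(n_2)\ne0$. Put $v=n_1-n_2$, and consider the reflection
\[
\iota(y)=y-2\frac{\xi(y)}{\xi(v)}v.
\]
It exchanges $n_1$ and $n_2$, and it fixes the zeros of $\xi$. Let $D'=\iota(D)$ and $Y=D\cup D'$.

The nine points just named lie on both curves and are in linearly general position. Let $H$ consist of four of the zeros of $\xi$, and let $A$ consist of the other three together with $n_1$. Choose coordinates so that these are the coordinate points and $n_2=(1,\ldots,1)$.

Let $T\subseteq R_Y$ be the subalgebra generated by the linear forms vanishing at $v$. These forms are invariant under $\iota$, so $T$ is the coordinate ring of the projection $E\subseteq\Pbb^6$ of $D$ from $v$. The curve $E$ is integral of arithmetic genus one, with one node, and is embedded by a complete series of degree $7$. Thus $T$ is Gorenstein with Hilbert series $(1+5t+t^2)/(1-t)^2$. Moreover, $T_m$ consists of the forms of degree $m$ on $D$ that take equal values at $n_1$ and $n_2$.

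In particular $\xi^2$ agrees on $D$ with some $q\in T_2$, and by invariance it does so on $D'$ too. If $a+b\xi=0$ on $Y$ with $a,b\in T$, then applying $\iota$ gives $a=b=0$. Hence
\[
R_Y=T[\xi]/(\xi^2-q),
\]
which proves (ii).

\textbf{Step 2: the Artinian reduction.} The bundle $\Oc_E(1)(-H)$ has degree $3$ and is very ample. So a general $l\in T_1$ vanishing on $H$ cuts out $H\cup Z$ on $E$, where $Z$ consists of three distinct smooth points outside $H\cup A$.

The forms in $T_1$ vanishing on $A$ are exactly the sections of $\Oc_D(1)=\Oc_{\Pbb^1}(7)$ vanishing at the five points $A\cup\{n_2\}$. They form the complete residual system $|\Oc_{\Pbb^1}(2)|$. A general one, $l'$, has no zero on $H\cup Z$.

Thus $l,l'$ is a regular sequence on $T$ and on $R_Y$, of the kind used in \eqref{test}. The algebra $Q=T/(l,l')$ has Hilbert series $1+5t+t^2$, and $B=Q[\xi]/(\xi^2-q)$. Being Gorenstein with this Hilbert series, $Q$ is quadratic.

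Write $v=v_H+v_A$ with $v_H\in\bar H$ and $v_A\in\bar A$. Both summands are nonzero, because $n_1$ is a coordinate vector and $n_2$ has no zero coordinate. The inclusion $Q\subseteq B$ induces the projection
\[
B_1^*\longrightarrow Q_1^*=B_1^*/\C v.
\]
It maps $\bar H$ and $\bar A$ isomorphically onto subspaces $P_H$ and $P_A$. These span $Q_1^*$, and they meet in the line spanned by the common image of $v_H$ and $-v_A$. Their annihilators $P_H^\perp,P_A^\perp\subseteq Q_1$ have dimension $2$. They consist of the classes of the forms vanishing on $H$ and on $A$, respectively.

\textbf{Step 3: a basis of $Q^!$.} Since $\dim Q_2=1$, there is a nonzero $\varphi\in P_H^\perp$ with $\varphi^2=0$. We claim that $\varphi\psi\neq0$ for some $\psi\in P_A^\perp$.

Lift $\varphi$ to a form in $T_1$ vanishing on $H$. It is not a multiple of $l$, so $\varphi(z)\ne0$ for some $z\in Z$. By Step 2 there is $\psi\in T_1$ that vanishes on $A$ and on $Z\setminus\{z\}$, but not at $z$. Suppose that $\varphi\psi=la+l'b$ in $T$. Then $b$ vanishes at every point of $H\cup Z$ other than $z$, and not at $z$. So $b/l$ is a rational function on $E$ whose only pole is a simple pole at the smooth point $z$. This is impossible in arithmetic genus one, and the claim follows.

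Choose a basis $\varphi,\varphi_2,\psi,\psi_2,\chi$ of $Q_1$ with $\varphi_2\in P_H^\perp$ and $\psi_2\in P_A^\perp$. Let $a_1,a_2,h_1,h_2,p$ be the dual basis. Then $P_H$ has basis $h_1,h_2,p$, and $P_A$ has basis $a_1,a_2,p$.

The algebra $Q^!$ has a single relation. In it the coefficient of $a_1a_1$ is zero, and that of $a_1h_1$ is nonzero. Order the letters with $a_1>h_1>$ all others, and order words of equal length lexicographically. The leading word of the relation is $a_1h_1$, which does not overlap itself. Therefore the words avoiding $a_1h_1$ form a basis of $Q^!$.

It follows that $Q$ is Koszul, and hence so are $B$ and $R_Y$. It also follows that $P_H$ and $P_A$ generate free subalgebras of $Q^!$ whose intersection is $\C[p]$.

\textbf{Step 4: proof of \eqref{test}.} By Step 3, both $B_H^!$ and $B_A^!$ inject into $Q^!$, and hence into $B^!$. Let $u$ be a nonzero homogeneous element of degree $m$ in $\gfr(B_H)\cap\gfr(B_A)$. Its image in $Q^!$ lies in $\C[p]$. So, up to a scalar,
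\[
u=v_H^m=(-v_A)^m.
\]
The only powers of an odd generator that lie in a free Lie superalgebra are the first and the second. Thus $m\le2$. The case $m=1$ is excluded by $\bar H\cap\bar A=0$.

If $m=2$, then every quadratic relation of $B$ takes the same value at $v_H$ and $v_A$. Consider the relation $\xi^2-q$. We have $q(v_H)=q(v_A)$, since $q$ is invariant under translation by $v$. On the other hand, $\xi(v_H)=0$ and $\xi(v_A)=\xi(v)\ne0$. This contradiction proves \eqref{test}.
\end{proof}

The next lemma allows many admissible curves to share the same set $H$.

\begin{lem}\label{shared}
Let $H,A_1,\ldots,A_n$ be disjoint sets of four coordinate points, and let $Y_k$ be admissible for $(H,A_k)$. Put $Y=\bigcup Y_k$ and $A=\bigcup A_k$. Then $R_Y$ is Koszul, the map $R_Y\to R_A$ is linear, and
\begin{equation}\label{hilbshared}
\Hilb_{R_Y}=\sum_k\Hilb_{R_{Y_k}}-(n-1)\Hilb_{R_H}.
\end{equation}
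\end{lem}

\begin{proof}
Applying Lemma \ref{glue} repeatedly with $Z=H$ shows that $R_Y$ is Koszul and gives \eqref{hilbshared}. Put $U=R_Y^!$, $U_k=R_{Y_k}^!$ and $U_H=R_H^!$. By Lemma \ref{levin}, it remains to show that $R_A^!\to U$ is injective. We use the normal form in an amalgamated product, as in \cite{Co}.

Order a homogeneous basis of $\gfr(R_{Y_k})$ so that it begins with a basis of $\gfr(R_{A_k})$ and ends with a basis of $\gfr(R_H)$. This is possible by admissibility. By the Poincar\'e--Birkhoff--Witt theorem, $U_k$ is then a free right $U_H$-module on a homogeneous set $\{1\}\cup\Lambda_k$ that contains a vector space basis of $R_{A_k}^!$.

The algebra $U$ is generated by the images of the $U_k$, and these maps agree on $U_H$. Moving elements of $U_H$ to the right, and using induction on the number of factors, we see that $U$ is spanned by the products
\begin{equation}\label{words}
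b_1\cdots b_m\,u,\qquad m\ge0,\quad b_i\in\Lambda_{k_i},\quad k_i\ne k_{i+1},
\end{equation}
where $u$ runs through a homogeneous basis of $U_H$.

Let $\lambda_k$ be the generating function of $\Lambda_k$, so that $1+\lambda_k=\Hilb_{U_k}/\Hilb_{U_H}$. The generating function of the expressions \eqref{words} is
\[
\Bigl(1-\sum_k\frac{\lambda_k}{1+\lambda_k}\Bigr)^{-1}\Hilb_{U_H}
=\Bigl(\sum_k\frac1{\Hilb_{U_k}}-\frac{n-1}{\Hilb_{U_H}}\Bigr)^{-1}.
\]
By \eqref{hilbshared}, this equals $\Hilb_U$. So the products \eqref{words} form a basis of $U$.

Finally, $R_A^!$ is the free product of the algebras $R_{A_k}^!$. Its basis of alternating products maps to a subset of the basis \eqref{words}.
\end{proof}

\section{The sufficient condition}\label{sufficient}

Let $\Gamma$ be a bipartite graph whose vertices are coordinate points. Write $X_\Gamma$ for the union of these points and of the lines corresponding to the edges. Since $\Gamma$ has no triangles, $R_{X_\Gamma}$ is defined by quadratic monomials. If $\Gamma$ has $n$ vertices and $e$ edges, then
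\begin{equation}\label{graph}
\dim(R_{X_\Gamma})_m=n+e(m-1)\qquad(m\ge1).
\end{equation}

\subsection{Nonspecial curves}
Assume that $s=0$ and $r\ge2\sqrt g+1$. Then $r\le d=g+r\le(r+1)^2/4$. So there is a connected bipartite graph $\Gamma$ with $d$ edges on the $r+1$ coordinate points. The ring $R_{X_\Gamma}$ is Koszul, and by \eqref{graph} its Hilbert function is $h$.

Form a nodal curve with one contracted component for each vertex and one line for each edge, attached according to $\Gamma$. It has genus $g$ and degree $d$. Listing the components of a spanning tree first, we see that Lemma \ref{limits}(ii) applies. So $X_\Gamma$ is approximable, and Lemma \ref{limits}(iii) gives the sufficient condition in Theorem \ref{main}(i).

\subsection{A Koszul model for special curves}
For the rest of this section assume that $s\ge1$ and $r\ge2\sqrt g+10$. Note that
\[
g=s(r+1)+\rho,\qquad d=(s+1)r+\rho .
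\]
Put $e=d-14(s+1)$.

\begin{lem}\label{numbers}
We have $r\ge4s+15$ and $e\le\frac14\bigl((r-7)^2-16\bigr)$.
\end{lem}

\begin{proof}
By assumption $r\ge10$ and $4s(r+1)\le4g\le(r-10)^2$. As $s\ge1$, this forces $r>16$. If $4s\ge r-14$, then $(r-14)(r+1)\le(r-10)^2$, so $7r\le114$, a contradiction. For the second claim,
\[
4e=4(g+r-15s-14)\le r^2-16r+44\le(r-7)^2-16.\qedhere
\]
\end{proof}

\begin{constr}\label{constr}
Partition the $r+1$ coordinate points into sets
\[
H_0,\ H_1,\ A_0,\ A_1,\ldots,A_{s+1},\ F,
\]
where every set other than $F$ has four elements. This is possible by Lemma \ref{numbers}. Put
\[
G_k=H_{k\bmod2}\cup A_k,\qquad V=A_0\cup\cdots\cup A_{s+1}\cup F.
\]
Give the points of $G_k$ the color $k\bmod 2$. Color $F$ so that the two color classes of $V$ differ in size by at most $4$. Since $|V|=r-7$, Lemma \ref{numbers} shows that $V$ contains at least $e$ pairs of points of opposite colors.

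\emph{The graph.} Split each $A_k$ into two pairs $A_k^+$ and $A_k^-$, and choose $a_k\in A_k^+$ and $b_k\in A_k^-$.

For $0\le i\le s$ and $j\in V\setminus(A_i\cup A_{i+1})$, we define a \emph{parent} $\pi_i(j)$. It lies in whichever of the pairs $A_i^+$, $A_{i+1}^-$ has the color opposite to that of $j$. If $j\in F$, choose it there arbitrarily. For the other points we use the following rule. Between any two of the pairs $A_k^\pm$ of opposite colors, split the four possible edges into two perfect matchings. The points of the first pair choose their parents in the second by one matching. The points of the second pair choose their parents in the first by the other matching.

Consider the edges
\begin{equation}\label{edges}
\{j,\pi_i(j)\}\quad\text{and}\quad\{a_i,b_{i+1}\},\qquad 0\le i\le s.
\end{equation}
They are all distinct, for three reasons. A parent determines the index $i$. By the matching rule, two points are never parents of each other. Finally, $a_i$ and $b_{i+1}$ can be parents only for the index $i$, and only of points outside $A_i\cup A_{i+1}$.

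So \eqref{edges} lists $(s+1)(r-14)=e-\rho$ edges. Add any $\rho$ further edges between points of $V$ of opposite colors. This gives a bipartite graph $\Gamma$ on $V$ with $e$ edges.

\emph{The curve.} Identify $(H_{k\bmod2},A_k)$ with the pair $(H,A)$ of Proposition \ref{model}. Let $D_k^+$ and $D_k^-$ be the images of $D$ and $D'$ in $\langle G_k\rangle$ under one and the same rescaling of the coordinates. The rescalings will be specified in Proposition \ref{degeneration}. Put
\[
Y_0=D_0^+,\qquad Y_k=D_k^+\cup D_k^-\quad(1\le k\le s),\qquad Y_{s+1}=D_{s+1}^-,
\]
and define
\[
X=X_\Gamma\cup Y_0\cup\cdots\cup Y_{s+1}.
\]
\end{constr}

\begin{prop}\label{koszul}
For any choice of the rescalings, $R_X$ is Koszul with Hilbert function $h$.
\end{prop}

\begin{proof}
For $\sigma=0,1$, let $Y^\sigma$ and $A^\sigma$ be the unions of the $Y_k$ and of the $A_k$ with $k\equiv\sigma\pmod2$. By Proposition \ref{model} and Lemma \ref{shared}, the map $R_{Y^\sigma}\to R_{A^\sigma}$ is linear. No edge of $\Gamma$ joins two points of $A^\sigma$. So $R_{X_\Gamma}\to R_{A^\sigma}$ is a quotient by variables, and it is linear too.

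Apply Lemma \ref{glue} to $Y^0$ and $X_\Gamma$, with $Z=A^0$. It shows that
\[
R_{Y^0\cup X_\Gamma}\to R_{X_\Gamma}\to R_{A^1}
\]
is linear. We may therefore apply the lemma again to $Y^0\cup X_\Gamma$ and $Y^1$, with $Z=A^1$. Thus $R_X$ is Koszul.

The curve $X$ spans $\Pbb^r$. For $m\ge2$, the formulas in Lemmas \ref{glue} and \ref{shared}, together with \eqref{graph}, give
\begin{align*}
\dim(R_X)_m&=(r-7)+e(m-1)+s(14m-7)+2(7m+1)-4s-4(s+2)\\
&=md+r+1-d-s\\
&=md+1-g.\qedhere
\end{align*}
\end{proof}

\subsection{The degeneration}

\begin{prop}\label{degeneration}
For a suitable choice of the rescalings, $X$ is approximable.
\end{prop}

\begin{proof}
We index the coordinates by the coordinate points. The proof writes down a chain of rational normal curves and then takes two limits.

\textbf{Step 1: chains of rational normal curves.} For $0\le i\le s$, let $(\tau_{ij})_j$ be $r+1$ distinct nonzero numbers. Let $w_0=(w_{0j})_j$ be a vector with no zero entry, and put $w_{i+1,j}=w_{ij}\tau_{ij}$. Let $C_i$ be the rational normal curve
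\begin{equation}\label{param}
\tau\longmapsto\Bigl(\frac{w_{ij}}{1-\tau/\tau_{ij}}\Bigr)_j
=\Bigl(\frac{w_{i+1,j}}{1-\tau_{ij}/\tau}\Bigr)_j ,
\end{equation}
where the equality holds in $\Pbb^r$. It passes through the coordinate point $j$ at $\tau=\tau_{ij}$, through $w_i$ at $\tau=0$, and through $w_{i+1}$ at $\tau=\infty$. Let $W$ be the union of $C_0,\ldots,C_s$ and of the $\rho$ lines given by the further edges of $\Gamma$.

Form a nodal curve from these components. Glue $C_{i-1}$ to $C_i$ at $w_i$. At each coordinate point insert one contracted rational component, and attach to it all the branches through that point. The resulting curve has $s+r+2+\rho$ components and $(s+1)(r+1)+s+2\rho$ nodes. Hence its genus is $g$, and its degree is $d$.

List first $C_0$, then the contracted components, then $C_1,\ldots,C_s$, and then the lines. Each $C_i$ with $i\ge1$ meets the earlier components in $r+2$ points. By Lemma \ref{limits}(ii), $W$ is approximable.

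\textbf{Step 2: the first limit.} For each $i$ choose nonzero numbers $t_{ij}$, for $j\in G_i\cup G_{i+1}$, which are distinct on $G_i$ and distinct on $G_{i+1}$. Choose also distinct positive integers $n_j$, for $j\in V$. For small $\eps\ne0$ put
\[
\tau_{ij}=\begin{cases}
\eps\, t_{ij},& j\in G_i,\\
\eps^{-1}t_{ij},& j\in G_{i+1},\\
(1+n_j\eps)\,\tau_{i,\pi_i(j)},&\text{otherwise.}
\end{cases}
\]
For fixed $i$ these numbers are distinct. Define
\[
\alpha_{ij}=\begin{cases}
0,& j\in G_i,\\
1,& \text{the color of $j$ is not $i\bmod 2$},\\
2,&\text{otherwise.}
\end{cases}
\]
A parent has the color opposite to that of its child. Therefore the order of $\tau_{ij}$ in $\eps$ is $\alpha_{i+1,j}-\alpha_{ij}$ in every case.

Take $w_{0j}=c_j\eps^{\alpha_{0j}}$ with $c_j\neq0$. Then $w_{ij}$ has order $\alpha_{ij}$ for all $i$. Let $\bar w_{ij}$ be its leading coefficient. We take $c_j=1$ for $j\in H_0\cup H_1\cup F$. For $j\in A_k$ we choose $c_j$ so that $\bar w_{kj}=1$.

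Now let $\eps\to0$, keeping a general $u\in\C$ fixed. The following curves consist of limits of points of $C_i$.

(a) Put $\tau=\eps u$ in the first expression of \eqref{param}. The coordinates in $G_i$ have order $0$, and all others have positive order. With $z=1/u$, we obtain the rational normal curve
\begin{equation}\label{plus}
z\longmapsto\Bigl(\frac{\bar w_{ij}}{z-1/t_{ij}}\Bigr)_{j\in G_i}.
\end{equation}

(b) In the same way, put $\tau=\eps^{-1}u$ in the second expression. With $z=u$, we obtain
\begin{equation}\label{minus}
z\longmapsto\Bigl(\frac{\bar w_{i+1,j}}{z-t_{ij}}\Bigr)_{j\in G_{i+1}}.
\end{equation}

(c) Put $\tau=u$ in the first expression. The coordinates in $G_i\cup G_{i+1}$ have order $1$, and all others have order $2$. The leading coefficients are $-\bar w_{ij}t_{ij}/u$ on $G_i$ and $\bar w_{i+1,j}/t_{ij}$ on $G_{i+1}$. We obtain the line joining the points $z=0$ of \eqref{plus} and \eqref{minus}.

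(d) Suppose that $b=\pi_i(j)\in A_i^+$, so that $\alpha_{ij}=1$. Put $\tau=\tau_{ij}(1-u\eps^2)$ in the first expression. The coordinates $j$ and $b$ have order $-1$, with leading coefficients $\bar w_{ij}/u$ and $-\bar w_{ib}/n_j$. Any other point with parent $b$ gives a coordinate of order $0$, because the integers $n_j$ are distinct. All remaining coordinates have nonnegative order. We obtain the line joining $j$ to $\pi_i(j)$.

If $\pi_i(j)\in A_{i+1}^-$, then $\alpha_{i+1,j}=1$. The same computation with the second expression again gives the line joining $j$ to $\pi_i(j)$.

By Lemma \ref{limits}(i), the union of all the curves in (a)--(d) and of the $\rho$ further lines is approximable.

\textbf{Step 3: the second limit.} A rational normal curve in $\Pbb^7$ through the coordinate points and $(1:\cdots:1)$ has the form $z\mapsto(1/(z-y_j))_j$, with distinct $y_j$. Translating $z$ adds a constant to all the $y_j$.

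Write the copies of $D$ and $D'$ in $\langle G_k\rangle$ in this form, with parameters $y_{kj}$ and $y'_{kj}$. Normalize them by $y_{k,a_k}=0$ and $y'_{k,b_k}=0$. For small $\delta\ne0$, make the following choices in Step 2:
\begin{align*}
t_{ij}&=1/y_{ij}\quad(j\in G_i\setminus\{a_i\}),& t_{i,a_i}&=1/\delta,\\
t_{ij}&=y'_{i+1,j}\quad(j\in G_{i+1}\setminus\{b_{i+1}\}),& t_{i,b_{i+1}}&=\delta.
\end{align*}
The vector $(\bar w_{kj})_{j\in G_k}$ does not depend on $\delta$. Indeed, its entries on $A_k$ equal $1$, and its other entries are products of numbers $t_{ij}$ with $j\in H_0\cup H_1$. Use this vector as the rescaling that defines $D_k^\pm$.

Let $\delta\to0$. The curves \eqref{plus} and \eqref{minus} converge to $D_i^+$ and $D_{i+1}^-$. Their points $z=0$ converge to $a_i$ and $b_{i+1}$. So the line in (c) converges to the line joining $a_i$ to $b_{i+1}$. The lines in (d) and the $\rho$ further lines do not move. We have obtained every component of $X$, and Lemma \ref{limits}(i) finishes the proof.
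\end{proof}

\begin{proof}[Proof of the sufficient condition in Theorem \ref{main}(ii)]
Combine Propositions \ref{koszul} and \ref{degeneration} with Lemma \ref{limits}(iii).
\end{proof}

\section{The necessary condition}\label{necessary}

We use Larson's theorem \cite{La}: for a general Brill--Noether curve $C\subseteq\Pbb^r$ and every $m$, the restriction map
\[
H^0(\Oc_{\Pbb^r}(m))\longrightarrow H^0(\Oc_C(m))
\]
is injective or surjective.

\begin{proof}[Proof of the necessary conditions in Theorem \ref{main}]
Let $C$ be general, and suppose that $R_C$ is Koszul. Then $C$ lies on a quadric. So the restriction map is not injective for any $m\ge2$, and hence it is surjective. It is also surjective for $m=1$. Therefore $R_C$ is Cohen--Macaulay with Hilbert function $h$.

Put $c=r-1$. An Artinian reduction of $R_C$ is Koszul, with Hilbert series
\[
p(t)=1+ct+(g-2s)t^2+st^3 .
\]
So $1/p(-t)$ has nonnegative coefficients. By Pringsheim's theorem, $p(-t)$ has a positive root $1/\lambda$ of smallest absolute value among all its roots. This gives
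\begin{equation}\label{root}
g-2s=\lambda(c-\lambda)+\frac s\lambda\le\frac{c^2}4+\frac s\lambda .
\end{equation}
If $s=0$, this says that $r\ge2\sqrt g+1$.

Assume that $s\ge1$. Then $c\ge3$, because an Artinian quadratic algebra in two variables vanishes in degree $3$. The reciprocals of the three roots of $p(-t)$ have sum $c$, so $\lambda\ge c/3\ge1$. Also $s\le g/(c+2)$, since $\rho\ge0$. Now \eqref{root} gives
\[
g\le\frac{c^2}4+3s\le\frac{c^2}4+\frac{3g}{c+2}.
\]
Consequently
\[
g\le\frac{c^2(c+2)}{4(c-1)}\le\frac{(c+2)^2}4,
\]
that is, $r\ge2\sqrt g-1$.
\end{proof}

\section{Applications to equations of general curves}\label{applications}

The following statement contains Theorem \ref{quadrics}.

\begin{cor}\label{open}
Assume that $r\ge2\sqrt g+10$, or that $s=0$ and $r\ge2\sqrt g+1$. Fix $N\ge2$. Then the following hold on a dense open subset of the family of Brill--Noether curves: the ideal of $C$ is generated by quadrics, and the resolution of $\C$ over $R_C$ is linear for $N$ steps.
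\end{cor}

\begin{proof}
By Theorem \ref{main}, for each $i\ne j$ the open condition $\Tor_i^{R_C}(\C,\C)_j=0$ holds on a dense subset of $\Uc$. Only finitely many of these conditions with $i\le N$ need to be imposed. Indeed, let $R$ be the coordinate ring over the generic point of $\Uc$. By generic flatness, the first $N$ steps of the minimal resolution of its residue field specialize to minimal resolutions over a dense open subset. These steps are linear by the preceding vanishing. Finally, for $j\ge3$ the dimension of $\Tor_2^{R_C}(\C,\C)_j$ is the number of minimal generators of $I(C)$ of degree $j$.
\end{proof}

For a general line bundle, the bound $2g+2$ of \cite{Bu} can be replaced by an exact one.

\begin{cor}
Let $C$ be a curve of genus $g\ge1$ and $L$ a line bundle of degree $d\ge g+3$ on $C$, with the pair $(C,L)$ very general. Then $\bigoplus_{m\ge0}H^0(C,L^m)$ is a standard graded Koszul algebra if and only if
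\[
d\ge g+1+2\sqrt g.
\]
\end{cor}

\begin{proof}
The bundle $L$ is nonspecial and very ample, and it embeds $C$ as a Brill--Noether curve with $r=d-g$. If the section ring is standard graded, then it equals $R_C$. Conversely, if $R_C$ is Koszul, then it equals the section ring by Section \ref{necessary}. Now apply Theorem \ref{main}(i).
\end{proof}

\begin{rem}
Three questions are left open. Theorem \ref{main} does not decide the special series with $2\sqrt g-1\le r<2\sqrt g+10$. It does not treat incomplete series, where $s<0$. We also do not know whether the Koszul property itself holds on a dense open subset of the family, as its finite approximations in Corollary \ref{open} do.
\end{rem}

\end{document}
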